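\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\len}[2]{\|\phi(#1)-\phi(#2)\|}

\title{Optimal Relaxation of Ordinal Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordinal embedding of a metric space has \emph{relaxation} $R$ if it preserves the order of any two distances whose ratio exceeds $R$. By Bourgain's theorem, relaxation $O(\log n)$ is achievable for every $n$-point metric in Euclidean space of dimension $d=O(\log n)$. \citet{alon2008} proved a lower bound of $\Omega(\log n/(\log d+\log\log n))$ and left the gap open. We close it: the answer is $\Theta(\log n)$. More generally, we determine the worst-case relaxation up to constant factors in two settings. If only \emph{triplets} (two distances from a common anchor) must be preserved, it is $\Theta(\log n/\log(2+d/\log n))$ for all $C\log n\le d\le n$. If all comparisons must be preserved, it is $\Theta(\log n)$ for all $C\log n\le d\le n-n^{3/4}$, although $n-1$ dimensions suffice to preserve the order exactly. Our starting point is the dimension-free argument of \citet{aclm} for contrastive learning with a margin. Ordinal embeddings are not required to have a margin, but we show that a bound on the dimension forces one.
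\end{abstract}

\tableofcontents

\section{Introduction}

Similarity data often tells us only which of two distances is the larger. Turning such comparisons into a configuration of points in $\R^d$ is the task of \emph{ordinal embedding}. It goes back to non-metric multidimensional scaling \citep{shepard,kruskal}, and it also underlies contrastive learning, where the data are anchor--positive--negative triplets.

Every ordering of the distances among $n$ items can be realized in $n-1$ dimensions, and some orderings need $\Omega(n)$ dimensions \citep{bilu,alon2008}. A low-dimensional representation must therefore get some comparisons wrong. We study how large these mistakes have to be.

\subsection{Dimension versus Relaxation}

We use the measure of error introduced by \citet{alon2008} and its triplet version, studied by \citet{ci}. Throughout, norms are Euclidean and logarithms are natural unless a base is shown.

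\begin{definition}[Relaxation]
Let $(X,\rho)$ be a finite metric space and let $R\ge1$. A map $\phi:X\to\R^d$ has \emph{relaxation} $R$ if, for all $x\ne y$ and $z\ne w$,
\[
\rho(z,w)>R\cdot\rho(x,y)\quad\Longrightarrow\quad \len{z}{w}>\len{x}{y}.
\]
It has \emph{triplet relaxation} $R$ if this implication holds whenever $z=x$.
\end{definition}

The conclusions are strict inequalities, so after a small perturbation we may always assume that $\phi$ is injective.

\begin{problem}[Worst-case relaxation]\label{prob}
Let $R_4(n,d)$ be the infimum of all $R\ge1$ such that every $n$-point metric space has an embedding into $\R^d$ with relaxation $R$. Define $R_3(n,d)$ in the same way for triplet relaxation. Determine the order of growth of these two quantities.
\end{problem}

\paragraph{Known bounds.} An embedding with distortion $R$ has relaxation $R$. Hence the theorems of \citet{bourgain} and \citet{jl} give, for a large enough constant $C$,
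\begin{equation}\label{eq:bourgain}
R_3(n,d)\le R_4(n,d)=O(\log n)\qquad\text{when } d\ge C\log n.
\end{equation}
For distortion, $\log n$ is optimal in every dimension \citep{llr}. That proof does not apply to relaxation, since relaxation $1$ is possible in dimension $n-1$. \citet{alon2008} showed that
\begin{equation}\label{eq:old}
R_4(n,d)=\Omega\Big(\frac{\log n}{\log d+\log\log n}\Big),
\end{equation}
and \citet{ci} extended this to $R_3$. To our knowledge, \eqref{eq:bourgain} and \eqref{eq:old} are the best previous bounds for $d\ge C\log n$. They differ by a factor $\log\log n$ at $d=\Theta(\log n)$, and by a factor $\log n$ at $d=n^{\Omega(1)}$. Closing the first gap is an open problem of \citet{alon2008}:

\begin{center}
\emph{In $O(\log n)$ dimensions, can an ordinal embedding achieve\\ asymptotically smaller relaxation than Bourgain's embedding?}
\end{center}

\subsection{Our Contribution: Tight Bounds for Triplets and Quadruplets}

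\paragraph{Our Main Results.} The answer is no, even if only triplets have to be preserved. For triplets we find the whole trade-off from logarithmic dimension upward.

\begin{theorem}[Triplets]\label{thm:3}
There is an absolute constant $C$ such that, for $n\ge2$ and $C\log n\le d\le n$,
\[
R_3(n,d)=\Theta\Big(\frac{\log n}{\log(2+d/\log n)}\Big).
\]
The lower bound holds for every $d\ge1$. In particular, $R_4(n,d)\ge R_3(n,d)=\Omega(\log n)$ when $d=O(\log n)$.
\end{theorem}

When all comparisons count, extra dimensions improve the relaxation by at most a constant factor until there are almost $n$ of them.

\begin{theorem}[Quadruplets]\label{thm:4}
There is an absolute constant $C$ such that, for $n\ge 2$ and $C\log n\le d\le n-n^{3/4}$,
\[
R_4(n,d)=\Theta(\log n).
\]
\end{theorem}

The two directions of Theorem~\ref{thm:3} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Theorem~\ref{thm:4} is proved in Section~\ref{sec:quad}.

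We point out two consequences. First, the two kinds of comparisons, for which the known bounds were identical, behave very differently. In dimension $n^{\gamma}$, for fixed $\gamma\in(0,1)$, triplets can be preserved with relaxation $\Theta(1/\gamma)$, whereas quadruplets need $\Theta(\log n)$. Second, Bourgain's bound can be beaten for triplets exactly when $d/\log n\to\infty$.

\paragraph{Lower Bounds via Margins.} \citet{aclm} proved that the class of triplet classifiers with margin $\alpha\in(0,1)$ has VC dimension $O(n/\alpha^2)$, whatever the dimension of the embedding. Their proof has two steps. A random projection to the line turns a margin into an advantage over random guessing, and no embedding into the line has such an advantage on many randomly labeled triplets. We use both steps as they stand. What we add is a way to extract a margin from an embedding that is only known to preserve order.

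\subsection{Further Related Work}

\citet{bilu} study exact ordinal embeddings, and use second eigenvalues of graphs to bound their dimension from below. \citet{avdiukhin} bound the dimension in terms of the number of constraints. \citet{badoiu} give approximation algorithms for relaxation, as well as ordinal dimension reduction for $\ell_1$ metrics. The sample complexity of learning from triplets without a margin was determined by \citet{alon2024}.

We also borrow from the theory of metric embeddings. The use of expanders against Euclidean embeddings is due to \citet{llr}. Our upper bound compares overlapping balls and telescopes their volume ratios, as in the random partitions of \citet{ckr}, \citet{frt} and \citet{mn}. Letting the local volume select the scale is the idea behind measured descent \citep{klmn}. A similar trade-off between distortion and dimension is known for embeddings into $\ell_\infty$ \citep{matousek}. Finally, we use a bound for spherical codes of the type proved by \citet{rankin}, and the fact that a matrix close to the identity has high rank \citep{alon2009}. We include proofs of the versions we need.

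\section{Technical Overview}\label{sec:overview}

\subsection{Our Approach: Low Dimension Forces a Margin}

\paragraph{Counting orderings vs.\ testing margins.} The proof of \eqref{eq:old} takes a graph of large girth and compares the number of its subgraphs with the number of distance orderings realizable in $\R^d$. The latter is bounded by counting sign patterns of polynomials in $nd$ variables \citep{warren}. The graph must then have average degree at least about $d$, which limits its girth to about $\log n/\log d$. This is the source of the $\log\log n$ loss at $d=\log n$.

The argument of \citet{aclm} needs only $\mathrm{poly}(1/\alpha)$ constraints per point, so for constant $\alpha$ it works on graphs of constant average degree. Typical distances in such graphs are of order $\log n$. The difficulty is that the argument needs a margin, and an ordinal embedding could make all distances nearly equal.

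\paragraph{Where the margin comes from.} Nearly equal distances are expensive. If most pairs of points are as close as the ordinal constraints permit, up to a factor $1+\alpha$, then a polynomially large subset is a spherical code with inner products $O(\alpha)$. This requires dimension $\Omega(\log n/\alpha)$. So in dimension $d$, a noticeable fraction of random negatives is separated from its anchor with margin $\alpha\approx\min\{1,\log n/d\}$.

\subsection{One Scale vs.\ Many Scales}

\paragraph{Triplets.} For the matching upper bound we build an embedding into Hilbert space in which every triplet with distance ratio above $R$ has margin $\Omega(n^{-O(1/R)})$, and then reduce the dimension. A point is represented by the balls around it. Each point traverses the scales at its own speed, which depends on the sizes of its balls. The loss of margin at a scale is charged to the growth of these balls, and the total growth is at most $n$.

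\paragraph{Quadruplets.} Quadruplet constraints also compare distances in unrelated parts of the space. We can therefore repeat an obstruction at many scales, on disjoint sets of points. Each copy shows that the margin at its scale is a small fraction of the margins at the preceding scales. After $O(\log n)$ scales, only a polynomially small margin is left.

To chain the copies we need a quadratic form of the two steps above. A squared Euclidean distance is the mean of its squared Gaussian projections. On the line, the statement that sparse random constraints cannot be fitted becomes the classical spectral gap inequality, which has the advantage of passing to products.

\subsection{Putting Things Together}

For triplets, we draw $\mathrm{poly}(1/\alpha)$ random triplets per anchor and define a metric from the positives alone. An embedding with small relaxation cannot depend on the negatives, so it satisfies almost all the triplets, and a noticeable fraction of them with a margin. Projecting it to the line then fits random labels too well. For quadruplets, we add a large equilateral set at the scale where the margin has collapsed. Its image must be almost a regular simplex, which needs almost $n$ dimensions.

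\section{Triplets: Lower Bound of Theorem~\ref{thm:3}}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $n\ge2$ and $d\ge1$,
\[
R_3(n,d)\ge c\,\frac{\log n}{\log(2+d/\log n)}.
\]
\end{theorem}

We say that $\psi:[n]\to\R$ \emph{satisfies} the triplet $(i,j,k)$ if $|\psi(i)-\psi(k)|>|\psi(i)-\psi(j)|$. The next two lemmas are from \citet{aclm}.

\begin{lemma}[Rounding to the line; \citealp{aclm}, Claim 3.3]\label{lem:round}
Let $\alpha\in[0,1]$, let $u,v\in\R^d$ satisfy $\|u\|>(1+\alpha)\|v\|$, and let $g$ be a standard Gaussian vector. Then
\[
\Prob\big(|\langle u,g\rangle|>|\langle v,g\rangle|\big)\ge\frac12+\frac{\alpha}{5}.
\]
\end{lemma}

\begin{lemma}[Random labels on the line; \citealp{aclm}, proof of Lemma 3.4]\label{lem:noise}
There is an absolute constant $C_1\ge 1$ with the following property. Take any list of $m$ triplets in $[n]^3$, and swap the last two entries of each one independently with probability $1/2$. Then
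\[
\E\max_{\psi:[n]\to\R}\big(\text{fraction of the triplets satisfied by }\psi\big)\le\frac12+C_1\sqrt{\frac nm}.
\]
\end{lemma}

Lemma~\ref{lem:noise} is the standard bound on Rademacher complexity in terms of VC dimension, which is $O(n)$ on the line \citep{alon2024}. Ties play no role: perturbing $\psi$ keeps every satisfied triplet satisfied, and a triplet with $j=k$ is never satisfied.

Our next lemma supplies the margin. It concerns a symmetric, irreflexive relation on $[n]$, whose pairs we call \emph{far}. All other pairs, including the pairs $(x,x)$, are \emph{near}. For an embedding $\phi$ and a point $x$ that belongs to some far pair, put
\[
\tau_x=\min\{\len{x}{z}: (x,z)\text{ is far}\}.
\]

\begin{lemma}[Low dimension forces a margin]\label{lem:margin}
Let $t$ be an integer with $2^{12}(1+d/\log n)\le t\le n^{1/16}$, and put $\alpha=1/t$. Suppose that at most $n^{7/4}$ ordered pairs are near, and let $\phi:[n]\to\R^d$ be injective. Call an ordered pair $(x,z)$ \emph{loose} if it is far and $\len{x}{z}>(1+\alpha)\tau_x$. Then at least $n^2/(8t^2)$ ordered pairs are loose.
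\end{lemma}

\begin{proof}
Suppose not. Call a pair \emph{tight} if it is far and is not loose in either order. A tight pair satisfies
\begin{equation}\label{eq:tight}
\max\{\tau_x,\tau_z\}\le\len{x}{z}\le(1+\alpha)\min\{\tau_x,\tau_z\}.
\end{equation}
A uniformly random pair fails to be tight with probability at most $n^{-1/4}+1/(4t^2)\le1/(2t^2)$. Since $\binom{t+1}{2}\le t^2$, a sequence of $t+1$ independent uniform points is pairwise tight with probability at least $1/2$. Hence there are pairwise tight points $x_1,\dots,x_t$ and a set $Z$ with $|Z|\ge n/2$ such that every $z\in Z$ is tight with every $x_j$.

Rescale $\phi$ so that $\tau_{x_1}=1+\alpha$. By \eqref{eq:tight}, $\tau_x\in[1,(1+\alpha)^2]$ for every $x\in Z\cup\{x_1,\dots,x_t\}$. Among these points, far pairs therefore have length at least $1$, and tight pairs have length at most $(1+\alpha)^3$. Let $p$ be the centroid of $\phi(x_1),\dots,\phi(x_t)$. For $z\in Z$,
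\begin{align*}
\|\phi(z)-p\|^2&=\frac1t\sum_{j}\len{z}{x_j}^2-\frac1{2t^2}\sum_{j,l}\len{x_j}{x_l}^2\\
&\le(1+\alpha)^6-\frac{1-\alpha}{2}\le\frac12+8\alpha=:r^2.
\end{align*}

By Tur\'an's theorem, $Z$ contains a set $Y$ of pairwise far points with $|Y|\ge|Z|^2/n^{7/4}\ge n^{1/4}/4$. For $z\in Y$, define the unit vector
\[
v_z=\frac1r\Big(\phi(z)-p,\ \sqrt{r^2-\|\phi(z)-p\|^2}\Big)\in\R^{d+1}.
\]
These vectors are at mutual distance at least $1/r$, so their inner products are at most $1-1/(2r^2)\le16\alpha$. We now use the following bound, which is proved in Appendix~\ref{app:code}.

\begin{claim}\label{clm:code}
Let $0<\gamma\le1/4$. A set of unit vectors in $\R^D$ with pairwise inner products at most $\gamma$ has at most $14\gamma^{-1}e^{8\gamma D}$ elements.
\end{claim}

With $\gamma=16/t$ and $D=d+1\le2d$, this gives
\[
n^{1/4}/4\le|Y|\le t\,e^{256d/t}\le n^{1/16}\cdot n^{1/16}.
\]
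This is a contradiction, because $n^{1/8}\ge t^2>4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set
\[
t=\big\lceil2^{12}(1+d/\log n)\big\rceil,\qquad
\Delta=\big\lceil(100C_1t^3)^2\big\rceil,\qquad
L=\Big\lfloor\frac{\log n}{2\log(2\Delta)}\Big\rfloor .
\]
Both $\log t$ and $\log(2\Delta)$ are $O(\log(2+d/\log n))$. If $t>n^{1/16}$ or $L<2$, the theorem therefore follows from $R_3\ge1$. Otherwise it suffices to show that $R_3(n,d)\ge L$. Assume, to the contrary, that for some $R<L$ every $n$-point metric embeds into $\R^d$ with triplet relaxation $R$.

\emph{The random metric.} Form a list of $m=\Delta n$ triplets $(i_s,j_s,k_s)$, in which each element of $[n]$ is the anchor $i_s$ exactly $\Delta$ times, and all the $j_s$ and $k_s$ are independent and uniform in $[n]$. Let $G$ be the graph with edges $\{i_s,j_s\}$, ignoring loops, and let $\rho=\min\{\mathrm{dist}_G,L\}$. This is a metric on $[n]$. Call a pair far if its distance is $L$.

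A given edge can be produced by $2\Delta$ of the variables $j_s$, and distinct edges must be produced by distinct variables. So a given path with $\ell$ edges is present with probability at most $(2\Delta/n)^\ell$. The expected number of ordered near pairs is thus at most
\[
n\sum_{\ell=0}^{L-1}(2\Delta)^\ell\le n(2\Delta)^L\le n^{3/2}.
\]
By Markov's inequality, with probability at least $1-n^{-1/4}$ there are at most $n^{7/4}$ of them. Call $G$ \emph{good} in this case.

\emph{The advantage on the line.} For each possible $G$, fix an injective embedding $\phi$ of $([n],\rho)$ into $\R^d$ with triplet relaxation $R$. It does not depend on the negatives $k_s$. Since $\rho(i_s,j_s)\le1$ and $R<L$, we have $\len{i_s}{j_s}<\tau_{i_s}$ whenever $\tau_{i_s}$ is defined.

Let $\psi(x)=\langle\phi(x),g\rangle$ for an independent standard Gaussian vector $g$. By Lemma~\ref{lem:round}, $\psi$ satisfies triplet $s$ with probability at least $\frac12$ if $(i_s,k_s)$ is far, and with probability at least $\frac12+\frac1{5t}$ if $(i_s,k_s)$ is loose.

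Condition on positives for which $G$ is good, and choose $s$ uniformly. Then $(i_s,k_s)$ is uniform in $[n]^2$. It is far with probability at least $1-n^{-1/4}$ and, by Lemma~\ref{lem:margin}, loose with probability at least $1/(8t^2)$. Removing the conditioning, the expected fraction of triplets satisfied by $\psi$ is at least
\begin{equation}\label{eq:adv}
(1-n^{-1/4})\Big(\frac{1-n^{-1/4}}{2}+\frac1{40t^3}\Big)
\ge\frac12+\frac1{40t^3}-\frac2{t^4}\ge\frac12+\frac1{80t^3}.
\end{equation}

\emph{The contradiction.} Swapping $j_s$ and $k_s$ independently at random does not change the distribution of the list. By Lemma~\ref{lem:noise}, the expected fraction satisfied by the best map into the line is at most
\[
\frac12+\frac{C_1}{\sqrt\Delta}\le\frac12+\frac1{100t^3}.
\]
This contradicts \eqref{eq:adv}.
\end{proof}

\section{A Matching Upper Bound}\label{sec:upper}

We construct an embedding with a margin, with no assumption on the aspect ratio of the metric.

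\begin{theorem}\label{thm:upper}
Let $0<\kappa\le1$ and $R=2^{14}/\kappa$. Every metric space $(X,\rho)$ with $n\ge2$ points has an injective embedding $\phi$ into Hilbert space such that
\[
\rho(x,z)>R\cdot\rho(x,y)\quad\Longrightarrow\quad
\len{x}{z}^2\ge\Big(1+\frac{n^{-2\kappa}}{144}\Big)\len{x}{y}^2 .
\]
\end{theorem}

Let $B(x,r)$ be the closed ball and $V_x(r)=|B(x,r)|$. Put $\Lambda=4\,\mathrm{diam}(X)$, and for $r>0$ define
\[
w_x(r)=\big(V_x(r/4)\,V_x(4r)\big)^{-\kappa},\qquad
u_x(r)=\int_\Lambda^r w_x(s)\,\frac{ds}{s}.
\]
Since $n^{-2\kappa}\le w_x\le1$, the function $u_x$ is an increasing bijection from $(0,\infty)$ to $\R$. Let $r_x$ be its inverse. We think of $r_x(u)$ as the radius of $x$ at time $u$. On $[\Lambda,\infty)$ all the functions $u_x$ coincide. The following lemma shows that nearby points have similar radii at all times.

\begin{lemma}\label{lem:clock}
For all $x,y\in X$ and $u\in\R$, we have $|r_x(u)-r_y(u)|\le4\rho(x,y)$.
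\end{lemma}

\begin{proof}
Let $D=\rho(x,y)$. Since $V_y(s+D)\ge V_x(s)$ for all $s$, we have $w_y(s+4D)\le w_x(s)$. Let $r=r_x(u)$ and $r^*\ge\max\{\Lambda,r+4D\}$. Then
\[
u_y(r^*)-u_y(r+4D)=\int_r^{r^*-4D}\frac{w_y(s+4D)}{s+4D}\,ds
\le\int_r^{r^*}\frac{w_x(s)}{s}\,ds=u_x(r^*)-u .
\]
As $u_x(r^*)=u_y(r^*)$, we get $u_y(r+4D)\ge u$, that is, $r_y(u)\le r+4D$. Exchanging $x$ and $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Equip $X\times(0,\infty)$ with the product of counting measure and Lebesgue measure. Let $\xi_x(u)$ be the indicator function of
\[
B(x,r_x(u))\times[r_x(u),2r_x(u)],
\]
normalized to have $L_2$ norm $1$. Put $K_u(x,y)=\langle\xi_x(u),\xi_y(u)\rangle\in[0,1]$. For $u\ge0$, the vector $\xi_x(u)$ does not depend on $x$. Let $\phi(x)$ be the function $u\mapsto\xi_x(u)$ on $(-\infty,0]$, viewed in the vector-valued $L_2$ space with measure $\frac12e^{u/2}du$. Then
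\begin{equation}\label{eq:dist}
\len{x}{y}^2=\int_\R\big(1-K_u(x,y)\big)\,e^{u/2}\,du .
\end{equation}

\emph{Kernel estimates.} Fix the anchor $x$. Write $V=V_x$ and $w=w_x$, and change variables by $u=u_x(r)$, so that $du=w(r)\,dr/r$.

If $K_u(x,z)>0$, then the two intervals overlap and the two balls meet. This gives $r_z(u)\le2r$ and $\rho(x,z)\le3r$. Thus
\begin{equation}\label{eq:zero}
K_u(x,z)=0\qquad\text{for }r<\rho(x,z)/3.
\end{equation}
In particular, $\phi$ is injective.

Next let $D=\rho(x,y)>0$, since the case $y=x$ is trivial, and let $r\ge12D$. By Lemma~\ref{lem:clock}, the balls of $x$ and $y$ at time $u$ both contain $B(x,r-5D)$ and are both contained in $B(x,r+5D)$. Their intervals have length at most $r+4D$ and overlap in length at least $r-8D$. Therefore
\begin{equation}\label{eq:near}
K_u(x,y)\ge e^{-\ell(r)}\Big(1-\frac{12D}{r}\Big),
\qquad\text{where }\ \ell(r)=\log\frac{V(r+5D)}{V(r-5D)} .
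\end{equation}
Put $\Gamma(a)=V(4a)/V(a/2)\ge1$. For $a\ge12D$, the integral of $\ell$ telescopes:
\begin{equation}\label{eq:tele}
\int_a^{2a}\ell(r)\,dr=\int_{2a-5D}^{2a+5D}\log V(r)\,dr-\int_{a-5D}^{a+5D}\log V(r)\,dr\le10D\log\Gamma(a).
\end{equation}

Now suppose that $\rho(x,z)>RD$, and set
\[
b=RD/3,\qquad H=e^{u_x(b)/2},\qquad W=V(b/4)^{-2\kappa}\in[n^{-2\kappa},1].
\]
By \eqref{eq:dist} and \eqref{eq:zero}, we have $\len{x}{z}^2-\len{x}{y}^2\ge\mathrm{Gain}-\mathrm{Loss}$, where
\[
\mathrm{Gain}=\int_0^bK_u(x,y)\,e^{u/2}w(r)\frac{dr}{r},\qquad
\mathrm{Loss}=\int_b^\infty\big(1-K_u(x,y)\big)e^{u/2}w(r)\frac{dr}{r}.
\]
Because $w\le1$, we have $e^{u/2}\ge H\sqrt{r/b}$ for $r\le b$, and $e^{u/2}\le H\sqrt{r/b}$ for $r\ge b$.

\emph{The gain.} Let $a=b/32$, so that $D/a=96\kappa/2^{14}\le\kappa/100$. For $r\in[a,2a]$ we have
\[
e^{u/2}\ge\frac H6,\qquad K_u(x,y)\ge\frac12e^{-\ell(r)},\qquad
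w(r)\ge\big(V(a/2)V(8a)\big)^{-\kappa}\ge W\,\Gamma(a)^\kappa ,
\]
where the last step uses $8a=b/4$. By Jensen's inequality and \eqref{eq:tele},
\[
\frac1a\int_a^{2a}e^{-\ell(r)}\,dr\ge\Gamma(a)^{-10D/a}\ge\Gamma(a)^{-\kappa}.
\]
Since $1/r\ge1/(2a)$ on this interval, it follows that $\mathrm{Gain}\ge HW/24$.

\emph{The loss.} Let $a_j=2^jb$ for $j\ge0$. For $r\in[a_j,2a_j]$ we have $e^{u/2}\le2^{(j+1)/2}H$ and
\[
1-K_u(x,y)\le\ell(r)+\frac{12D}{r},\qquad
w(r)\le\big(V(a_j/4)V(4a_j)\big)^{-\kappa}\le W\,\Gamma(a_j)^{-\kappa}.
\]
Using \eqref{eq:tele} and the inequality $\Gamma^{-\kappa}\log\Gamma\le1/\kappa$, we obtain
\begin{align*}
\mathrm{Loss}&\le HW\sum_{j\ge0}2^{(j+1)/2}\,\frac{D}{a_j}\,\Gamma(a_j)^{-\kappa}\big(10\log\Gamma(a_j)+12\big)\\
&\le HW\cdot5\cdot\frac Db\cdot\frac{22}{\kappa}=\frac{330}{2^{14}}HW\le\frac{HW}{48}.
\end{align*}

Hence $\len{x}{z}^2-\len{x}{y}^2\ge Hn^{-2\kappa}/48$. On the other hand,
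\[
\len{x}{y}^2\le\int_{-\infty}^{u_x(b)}e^{u/2}\,du+\mathrm{Loss}\le3H .
\]
The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, recall the lemma of \citet{jl}: for $\eta\in(0,1)$, any $n$ points of Hilbert space embed into $O(\eta^{-2}\log n)$ dimensions with distortion at most $1+\eta$. Apply it to the embedding of Theorem~\ref{thm:upper} with $\eta=n^{-2\kappa}/500$. Since $(1+\eta)^2<1+n^{-2\kappa}/144$, the result has triplet relaxation $2^{14}/\kappa$. Its dimension is at most $C_0n^{4\kappa}\log n$ for an absolute constant $C_0\ge2$.

For $2C_0\log n\le d\le n$, choose
\[
\kappa=\frac{\log\big(d/(C_0\log n)\big)}{4\log n}\in(0,1].
\]
Then the dimension is at most $d$, and $1/\kappa=O(\log n/\log(2+d/\log n))$.
\end{proof}

\section{Quadruplets: Proof of Theorem~\ref{thm:4}}\label{sec:quad}

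In view of \eqref{eq:bourgain}, it remains to prove the following statement. The finitely many small values of $n$ are absorbed in the constants.

\begin{theorem}\label{thm:quad}
There is an absolute constant $c>0$ such that, for all large $n$, some $n$-point metric space has no embedding with relaxation below $c\log n$ into $\R^d$ for any $d\le n-n^{3/4}$.
\end{theorem}

We use the existence of expanders in the following form \citep{friedman}. There are constants $\Delta_0\ge16$ and $N_0$ such that, for every $N\ge N_0$, some $\Delta_0$-regular multigraph on $N$ vertices has a random-walk matrix whose nontrivial eigenvalues all lie in $[-\frac1{16},\frac1{16}]$.

The first lemma gives a short pair and a typically long pair that no Euclidean embedding can separate on average. It uses a product of expanders of decreasing diameters, so that the logarithm of the long distance has a geometric lower tail.

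\begin{lemma}[No margin on average]\label{lem:gadget}
There is an absolute constant $C_2$ such that the following holds for all integers $h,M\ge1$. There are a metric space $(Y,\rho_Y)$ with $|Y|\le Me^{C_22^h}$, random pairs $(y,y')$ and $(z,z')$ in $Y$, and a random variable $I\in\{0,\dots,h+1\}$, such that:
\begin{enumerate}
\item[(a)] $\rho_Y(y,y')\le1$ always;
\item[(b)] $\Prob(I\ge j)\le8^{-j}$ for all $j\ge0$ and, conditionally on $I$, we have $\rho_Y(z,z')\ge2^{h+1-I}$ with probability at least $1-1/M$;
\item[(c)] every map $\phi$ from $Y$ to a Euclidean space satisfies $\E\len{z}{z'}^2\le\E\len{y}{y'}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0,\dots,h$, let $k_i=2^{h+1-i}$. Let $Y_i$ be an expander as above on $N_0\Delta_0^{k_i+1}$ vertices, with its shortest-path metric and random-walk matrix $A_i$. Let
\[
Y=Y_0\times\dots\times Y_h\times[M],
\]
where distinct elements of $[M]$ are at distance $1$, and let $\rho_Y$ be the maximum of the coordinate distances. The bound on $|Y|$ holds because $\sum_ik_i\le2^{h+2}$.

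Let $\Pi_i$ and $\Pi$ be the transition matrices that resample a uniform element of $Y_i$ and of $[M]$, respectively. Put $B_i=\frac1{16}\mathrm{Id}+\frac{15}{16}\Pi_i$ and
\[
A=A_0\otimes\dots\otimes A_h\otimes\Pi,\qquad B=B_0\otimes\dots\otimes B_h\otimes\Pi .
\]
Let $y$ and $z$ be uniform in $Y$. Obtain $y'$ from $y$ by one step of $A$, and $z'$ from $z$ by one step of $B$. Then (a) holds.

At most $\Delta_0^{k_i}$ vertices of $Y_i$ are at distance less than $k_i$ from a given vertex. So the $i$th coordinates of $z$ and $z'$ are at distance at least $k_i$ with probability at least $(15/16)^2\ge7/8$, independently for different $i$. Let $I$ be the first index for which this happens, and let $I=h+1$ if there is none. Then $\Prob(I\ge j)\le8^{-j}$. If $I\le h$, then $\rho_Y(z,z')\ge k_I=2^{h+1-I}$. If $I=h+1$, the last coordinates still differ with probability $1-1/M$, in which case $\rho_Y(z,z')\ge1$. This proves (b).

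Since $\|v\|^2=\E\langle v,g\rangle^2$ for a standard Gaussian vector $g$, it suffices to prove (c) for maps $\psi:Y\to\R$. Take an orthogonal eigenbasis of $A_i$ containing the constant vector. It also diagonalizes $B_i$, whose eigenvalue is $1$ on the constant vector and $\frac1{16}$ on the others. So each eigenvalue of $B_i$ is at least the absolute value of the corresponding eigenvalue of $A_i$. Taking tensor products shows that $B-A$ is positive semidefinite. With inner products taken under the uniform measure,
\[
\E(\psi(z)-\psi(z'))^2=2\langle\psi,(\mathrm{Id}-B)\psi\rangle\le2\langle\psi,(\mathrm{Id}-A)\psi\rangle=\E(\psi(y)-\psi(y'))^2 .\qedhere
\]
\end{proof}

We now place a copy of this space at each of many consecutive scales.

\begin{lemma}[Collapse of the margin]\label{lem:collapse}
Let $h\ge1$, $M\ge2$ and $T=h+\lceil\log_2M\rceil$. Suppose that $(X,\rho)$ contains an isometric copy of $(Y,2^s\rho_Y)$ for each $s=1,\dots,T-1$, where $Y$ is the space of Lemma~\ref{lem:gadget}. Let $\phi$ be an injective Euclidean embedding of $X$ with relaxation $R<2^h$. Then, after rescaling $\phi$, all pairs with $\rho(x,x')=2^T$ satisfy
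\[
1-\frac{3h}{M}\le\len{x}{x'}^2\le1 .
\]
\end{lemma}

\begin{proof}
For each integer $s$, let
\[
a_s=\max\{\len{x}{x'}^2:\rho(x,x')\le2^s\},\qquad e_s=a_{s+1}-a_s\ge0,
\]
where $x=x'$ is allowed. If no pair is at distance $2^T$, there is nothing to prove. Otherwise $a_T>0$, and we rescale so that $a_T=1$. Since $R<2^h$,
\begin{equation}\label{eq:envelope}
\rho(x,x')\ge2^{s+h}\quad\Longrightarrow\quad\len{x}{x'}^2\ge a_s .
\end{equation}

Fix $1\le s\le T-1$ and consider the copy of $(Y,2^s\rho_Y)$. By (a), the pair $(y,y')$ has squared length at most $a_s$. By (b) and \eqref{eq:envelope}, conditionally on $I$, the pair $(z,z')$ has squared length at least $a_{s+1-I}$ with probability at least $1-1/M$. As $a_{s+1-I}\le1$, property (c) yields
\[
\E\,a_{s+1-I}\le a_s+\frac1M .
\]
Now
\[
a_{s+1-I}-a_s=e_s\mathbf 1\{I=0\}-\sum_{j=1}^he_{s-j}\mathbf 1\{I\ge j+1\}.
\]
Taking expectations and using (b), we get
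\begin{equation}\label{eq:rec}
\frac78\,e_s\le\sum_{j=1}^h8^{-j-1}e_{s-j}+\frac1M .
\end{equation}

We claim that $e_s\le2^{-s}+2/M$ for all $s\le T-1$. For $s\le0$ this holds because $e_s\le1$. For $s\ge1$, induction and \eqref{eq:rec} give
\[
e_s\le\frac17\sum_{j\ge1}8^{-j}\Big(2^{j-s}+\frac2M\Big)+\frac8{7M}
=\frac{2^{-s}}{21}+\frac{58}{49M}\le2^{-s}+\frac2M .
\]
In particular, $e_s\le3/M$ for $T-h\le s\le T-1$, and so $a_{T-h}\ge1-3h/M$. By \eqref{eq:envelope}, a pair at distance $2^T$ has squared length between $a_{T-h}$ and $a_T=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Let $h$ be the largest integer with $e^{C_22^h}\le n^{1/24}$. For large $n$ we have $h\ge1$ and $2^h=\Theta(\log n)$. Let $M=\lceil n^{2/3}\rceil$ and $T=h+\lceil\log_2M\rceil$.

Let $X$ be the disjoint union of the spaces $(Y,2^s\rho_Y)$ for $s=1,\dots,T-1$ and a set $Z$ whose points are at mutual distance $2^T$. Points in different parts are all at one common distance, larger than the diameter of every part, so $X$ is a metric space. The copies of $Y$ contain $O(n^{17/24}\log n)$ points in total. We choose $|Z|=n-O(n^{17/24}\log n)$ so that $|X|=n$.

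Suppose that $\phi:X\to\R^d$ has relaxation $R<2^h$, and put $\eta=3h/M$. By Lemma~\ref{lem:collapse}, we may assume that all squared distances in $\phi(Z)$ lie in $[1-\eta,1]$. Translate one point of $\phi(Z)$ to the origin, and let $Q$ be the Gram matrix of the other $|Z|-1$ points. Then
\[
2Q=\mathrm{Id}+J+F,
\]
where $J$ is the all-ones matrix and $F$ is symmetric with entries of absolute value at most $2\eta$.

The kernel of $Q$ has dimension at least $|Z|-1-d$, and every vector $v$ in it satisfies $v^\top Fv\le-\|v\|^2$. So $F$ has at least $|Z|-1-d$ eigenvalues that are at most $-1$. Consequently,
\[
|Z|-1-d\le\operatorname{tr}(F^2)\le4\eta^2n^2\le36h^2n^{2/3}.
\]
It follows that $d\ge n-O(n^{17/24}\log n)$, which exceeds $n-n^{3/4}$ for large $n$.
\end{proof}

\section*{Conclusion}

The worst-case relaxation in $\Theta(\log n)$ dimensions, for a large enough implied constant, is $\Theta(\log n)$. This answers the question of \citet{alon2008}. Further dimensions reduce the relaxation for triplets, at the rate given by Theorem~\ref{thm:3}, but they do not reduce its order for quadruplets until $d>n-n^{3/4}$. Two ranges of Problem~\ref{prob} are not settled here: dimensions below $C\log n$, and, for quadruplets, the window $n-n^{3/4}<d<n-1$ in which the relaxation drops to $1$.

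\section*{AI Disclosure}

The results and text of this paper were produced by an AI model. The proofs have not been refereed or formally verified.

\begin{thebibliography}{99}

\bibitem[Alon(2009)]{alon2009}
N.~Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combinatorics, Probability and Computing}, 18, 2009.

\bibitem[Alon et~al.(2008)]{alon2008}
N.~Alon, M.~B\u{a}doiu, E.~D. Demaine, M.~Farach-Colton, M.~Hajiaghayi, and A.~Sidiropoulos. Ordinal embeddings of minimum relaxation: general properties, trees, and ultrametrics. \emph{ACM Transactions on Algorithms}, 4(4), 2008. Preliminary version in SODA 2005.

\bibitem[Alon et~al.(2024)]{alon2024}
N.~Alon, D.~Avdiukhin, D.~Elboim, O.~Fischer, and G.~Yaroslavtsev. Optimal sample complexity of contrastive learning. In \emph{ICLR}, 2024.

\bibitem[Arvanitakis et~al.(2026)]{aclm}
D.~Arvanitakis, V.~Chatziafratis, Y.~Luo, and K.~Makarychev. Optimal VC dimension of contrastive learning with margin. arXiv preprint, September 2026.

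\bibitem[Avdiukhin et~al.(2024)]{avdiukhin}
D.~Avdiukhin, V.~Chatziafratis, O.~Fischer, and G.~Yaroslavtsev. Embedding dimension of contrastive learning and $k$-nearest neighbors. In \emph{NeurIPS}, 2024.

\bibitem[B\u{a}doiu et~al.(2008)]{badoiu}
M.~B\u{a}doiu, E.~D. Demaine, M.~Hajiaghayi, A.~Sidiropoulos, and M.~Zadimoghaddam. Ordinal embedding: approximation algorithms and dimensionality reduction. In \emph{APPROX}, 2008.

\bibitem[Bilu and Linial(2005)]{bilu}
Y.~Bilu and N.~Linial. Monotone maps, sphericity and bounded second eigenvalue. \emph{Journal of Combinatorial Theory, Series B}, 95, 2005.

\bibitem[Bourgain(1985)]{bourgain}
J.~Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Israel Journal of Mathematics}, 52, 1985.

\bibitem[Calinescu et~al.(2005)]{ckr}
G.~Calinescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM Journal on Computing}, 34, 2005.

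\bibitem[Chatziafratis and Indyk(2024)]{ci}
V.~Chatziafratis and P.~Indyk. Dimension-accuracy tradeoffs in contrastive embeddings for triplets, terminals \& top-$k$ nearest neighbors. In \emph{SOSA}, 2024.

\bibitem[Fakcharoenphol et~al.(2004)]{frt}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{Journal of Computer and System Sciences}, 69, 2004.

\bibitem[Friedman(2008)]{friedman}
J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Memoirs of the American Mathematical Society}, 195, 2008.

\bibitem[Johnson and Lindenstrauss(1984)]{jl}
W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemporary Mathematics}, 26, 1984.

\bibitem[Krauthgamer et~al.(2005)]{klmn}
R.~Krauthgamer, J.~R. Lee, M.~Mendel, and A.~Naor. Measured descent: a new embedding method for finite metrics. \emph{Geometric and Functional Analysis}, 15, 2005.

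\bibitem[Kruskal(1964)]{kruskal}
J.~B. Kruskal. Multidimensional scaling by optimizing goodness of fit to a nonmetric hypothesis. \emph{Psychometrika}, 29, 1964.

\bibitem[Linial et~al.(1995)]{llr}
N.~Linial, E.~London, and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica}, 15, 1995.

\bibitem[Matou\v{s}ek(1996)]{matousek}
J.~Matou\v{s}ek. On the distortion required for embedding finite metric spaces into normed spaces. \emph{Israel Journal of Mathematics}, 93, 1996.

\bibitem[Mendel and Naor(2007)]{mn}
M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{Journal of the European Mathematical Society}, 9, 2007.

\bibitem[Rankin(1955)]{rankin}
R.~A. Rankin. The closest packing of spherical caps in $n$ dimensions. \emph{Proceedings of the Glasgow Mathematical Association}, 2, 1955.

\bibitem[Shepard(1962)]{shepard}
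R.~N. Shepard. The analysis of proximities: multidimensional scaling with an unknown distance function. \emph{Psychometrika}, 27, 1962.

\bibitem[Warren(1968)]{warren}
H.~E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Transactions of the American Mathematical Society}, 133, 1968.

\end{thebibliography}

\appendix
\section{A Bound for Spherical Codes}\label{app:code}

\begin{proof}[Proof of Claim~\ref{clm:code}]
Let $S$ be the set of vectors and let $g$ be a standard Gaussian vector in $\R^D$. Let $S_g$ consist of those $v\in S$ with $\langle v,g\rangle\ge\sqrt{2\gamma}\,\|g\|$. Almost surely $g\neq0$, and then
\[
2\gamma|S_g|^2\le\Big\|\sum_{v\in S_g}v\Big\|^2\le|S_g|+\gamma|S_g|^2 .
\]
Hence $|S_g|\le1/\gamma$.

Now fix $v\in S$. Write $g_1=\langle v,g\rangle$ and $s=\sqrt{8\gamma D}$. If $g_1\ge s$ and $\|g\|^2-g_1^2\le2D$, then
\[
2\gamma\|g\|^2\le2\gamma g_1^2+4\gamma D\le g_1^2,
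\]
because $\gamma\le1/4$. So $v\in S_g$ in this case. The two conditions are independent. The second has probability at least $1/2$ by Markov's inequality. The first has probability at least
\[
\frac{1}{\sqrt{2\pi}}e^{-(s+1)^2/2}\ge\frac{e^{-s^2}}{e\sqrt{2\pi}}\ge\frac17e^{-8\gamma D}.
\]
Therefore $|S|\,e^{-8\gamma D}/14\le\E|S_g|\le1/\gamma$.
\end{proof}

\end{document}
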